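\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\parity}{\operatorname{par}}

\title{Tight quantum query and degree bounds for the hidden string problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the hidden string problem, we must recover an unknown $x \in \{0,1\}^n$ by asking whether strings of our choice are substrings of $x$. We prove that quantum algorithms need $\Omega(n)$ such queries. This is optimal up to a constant factor and confirms a 2012 conjecture of Cleve, Iwama, Le Gall, Nishimura, Tani, Teruyama, and Yamashita. The best previous lower bound was $\Omega(n/\log^2 n)$. Our bound holds for approximate degree, even if we only want the parity of $x$ and only want an exponentially small advantage. With the same method, we show that ordered search on $N$ items has approximate degree $\Theta(\log N)$.
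\end{abstract}

\section{Introduction}
In an oracle identification problem, we are given a fixed list of yes/no questions about an unknown string $x \in \{0,1\}^n$ and we want to find $x$ while asking as few of them as possible. A classical algorithm learns at most one bit per query, so it always needs $\Omega(n)$ queries. For quantum algorithms, the answer depends heavily on the questions. One query is enough if we can ask for any parity of the bits of $x$ \cite{BV97}, and $O(\sqrt{n})$ queries are enough if we can check a guess for any subset of the bits of $x$ \cite{AM14,Bel15}. Here we focus on one lower bound technique, the polynomial method, and one list of questions, the substring queries.

The polynomial method \cite{BBCMW01} rules out quantum algorithms by ruling out low degree polynomials which are bounded on the Boolean cube and approximate the desired output (for a survey, see \cite{BT22}). Such approximate degree lower bounds are valuable for several reasons:
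\begin{enumerate}
\item They apply to all bounded polynomials, whether or not they come from an algorithm.
\item They can remain strong when the advantage over random guessing is very small.
\item They lift to quantum communication lower bounds \cite{She11}.
\end{enumerate}

A substring query names a string $s$ and asks whether $s$ appears in $x$ as a block of consecutive bits. We are not told where or how often it appears. Recovering $x$ from such queries is called the hidden string problem. It was introduced by Skiena and Sundaram \cite{SS95} as a model of DNA sequencing by hybridization, and they solved it with $n + O(\sqrt{n})$ classical queries.

Cleve, Iwama, Le Gall, Nishimura, Tani, Teruyama, and Yamashita \cite{CILNTTY12} gave a quantum algorithm with $\frac{3}{4}n + o(n)$ queries and conjectured that $\Omega(n)$ queries are necessary. They proved a lower bound of $\Omega(n/\log^2 n)$, as well as a linear lower bound for algorithms which never make a query of length between roughly $\log n$ and $3\log n$. Bun and Voronova \cite{BV23} later obtained the bound $\Omega(n/\log^2 n)$ for the approximate degree of computing the parity of $x$. Even for anchored queries, which specify the position where $s$ should appear, the best lower bound was $\Omega(n/\log n)$. This bound has been proved in three different ways \cite{CILNTTY12,BV23,CMPRS26}, most recently by Cornelissen, Mande, Patro, Raja, and Sanyal. These results leave open whether a quantum algorithm can reconstruct a string with $o(n)$ substring queries.

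\subsection{Our Results}
We show that it cannot, which proves the conjecture of Cleve et al.

\begin{theorem}\label{thm:quantum}
Suppose that a quantum algorithm makes $T$ substring queries and, for every $x \in \{0,1\}^n$, outputs $x$ with probability at least $\delta$. Then $\delta \leq 2^{26(T+1) - n/50}$. In particular, the bounded-error quantum query complexity of the hidden string problem is $\Theta(n)$.
\end{theorem}

We deduce Theorem \ref{thm:quantum} from the following degree bound. The terms in it are defined in Section \ref{sec:prelim}.

\begin{theorem}\label{thm:degree}
If a bounded polynomial of degree at most $d$ computes the parity of $x \in \{0,1\}^n$ from the substring oracle with advantage $\gamma$, then $\gamma \leq 2^{13d - n/50}$.
\end{theorem}

The method also applies to anchored queries and to ordered search, where $x$ is the position of an item in a sorted list of length $N = 2^n$.

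\begin{theorem}\label{thm:others}
If a bounded polynomial of degree at most $d$ computes the parity of $x \in \{0,1\}^n$ with advantage $\gamma$ from either the ordered search oracle or the anchored substring oracle, then $\gamma \leq 2^{12d - n/3}$.
\end{theorem}

All three problems have deterministic algorithms with $O(n)$ queries. Hence, for each of them and for every advantage $\gamma \in [2^{-n/100},1]$, both the degree and the number of quantum queries needed to compute the parity of $x$ are $\Theta(n)$. We have not optimized the constants.

For ordered search, it is the degree bound which is new. The quantum query complexity of finding $x$ has long been known to be $\Theta(\log N)$ \cite{Amb99,HNS02}, and its leading constant is now known as well \cite{CC26}. In contrast, the previous lower bounds on the approximate degree were $\Omega(\sqrt{\log N})$, from an argument of Buhrman and de Wolf \cite{BW99}, and $\Omega(\log N/(\log\log N)^2)$, due to Bun and Voronova \cite{BV23}.

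\subsection{Outline}
Section \ref{sec:prelim} contains the definitions, and Section \ref{sec:tools} contains the estimates which are common to all of our bounds. Sections \ref{sec:overview}--\ref{sec:together} prove Theorems \ref{thm:quantum} and \ref{thm:degree}. We prove Theorem \ref{thm:others} for ordered search in Section \ref{sec:ordered} and for anchored queries in Appendix \ref{sec:anchored}.

\section{Preliminaries}\label{sec:prelim}
We begin with the connection between quantum algorithms and polynomials and then define our three oracles. Throughout, $\parity(x) = x_1 + \cdots + x_n \bmod 2$ and $|s|$ is the length of the string $s$.

\subsection{Bounded Polynomials and Quantum Algorithms}
\begin{definition}
An oracle is a map $y:\{0,1\}^n \to \{0,1\}^I$, where $I$ is a finite set of queries. The bit $y_i(x)$ is the answer to the query $i$ when the hidden string is $x$.
\end{definition}

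\begin{definition}
A real multilinear polynomial $p$ in the variables $\{y_i : i \in I\}$ is bounded if $|p| \leq 1$ on all of $\{0,1\}^I$. We say that $p$ computes parity from the oracle $y$ with advantage $\gamma > 0$ if
\[
(-1)^{\parity(x)}p(y(x)) \geq \gamma \qquad \text{for all } x \in \{0,1\}^n.
\]
\end{definition}

\begin{remark}
This covers the usual notion of approximate degree for a partial function. If $\tilde{p}$ takes values in $[-\frac{1}{2},\frac{3}{2}]$ on $\{0,1\}^I$ and $|\tilde{p}(y(x)) - \parity(x)| \leq \frac{1}{2} - \gamma$ for all $x$, then the multilinearization of $\frac{1}{2} - \tilde{p}$ is bounded and has advantage $\gamma$.
\end{remark}

A quantum query to $y \in \{0,1\}^I$ is the unitary map $|i,b\rangle \mapsto |i,b \oplus y_i\rangle$.

\begin{theorem}[Beals, Buhrman, Cleve, Mosca, and de Wolf \cite{BBCMW01}]\label{thm:beals}
If a quantum algorithm makes $T$ queries to $y \in \{0,1\}^I$, then the probability of each output is a real multilinear polynomial in $y$ of degree at most $2T$.
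\end{theorem}

\begin{corollary}\label{cor:algtopoly}
If a quantum algorithm makes $T$ queries to $y(x)$ and, for every $x$, outputs $\parity(x)$ with probability at least $\frac{1+\gamma}{2}$, then there is a bounded polynomial of degree at most $2T$ which computes parity from $y$ with advantage $\gamma$.
\end{corollary}
\begin{proof}
Take $p = \Pr[\text{output } 0] - \Pr[\text{output } 1]$. The algorithm can be run on every point of $\{0,1\}^I$, including points which are not of the form $y(x)$, so $p$ is bounded.
\end{proof}

\subsection{The Three Oracles}
\begin{definition} \
\begin{enumerate}
\item For the substring oracle, the queries are the binary strings $s$ with $|s| \leq n$, and $y_s(x) = 1$ if and only if $s$ is a substring of $x$.
\item For the anchored substring oracle, the queries are the triples $(i,j,s)$ with $1 \leq i \leq j \leq n$ and $s \in \{0,1\}^{j-i+1}$, and $y_{i,j,s}(x) = 1$ if and only if $x_i \cdots x_j = s$.
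\item For the ordered search oracle, we identify $\{0,1\}^n$ with $\{0,\ldots,2^n-1\}$, writing the most significant bit first. The queries are the indices $i \in \{0,1\}^n$, and $y_i(x) = 1$ if and only if $i \geq x$.
\end{enumerate}
\end{definition}

\section{Bounding Sums of Coefficients}\label{sec:tools}
Each of our lower bounds replaces the variables of a bounded polynomial by monomials in new variables and then studies the coefficients of the result. This section gives the estimates we need for this. None of them depends on the number of variables.

\subsection{Growth of Bounded Polynomials}
The following lemma is a special case of the classical Bernstein--Walsh inequality in several variables. A sharper form is due to Klimek \cite{Kli95}, and the resulting comparison between the Boolean cube and the complex torus appears in the work of Defant, Masty{\l}o, and P\'erez \cite{DMP19} on Fourier coefficients. We include a short proof.

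\begin{lemma}\label{lem:growth}
If $p$ is a bounded polynomial of degree at most $d$, then $|p(w)| \leq 7^d$ for all $w \in \mathbb{C}^I$ such that $|w_i| \leq 1$ for every $i$.
\end{lemma}
\begin{proof}
Since $p$ is multilinear, $|p| \leq 1$ on $[0,1]^I$. The real linear map $\alpha \mapsto \frac{\alpha}{7} + 7\overline{\alpha}$ on $\mathbb{C}$ multiplies real parts by $\frac{50}{7}$ and imaginary parts by $-\frac{48}{7}$. As $|w_i - \frac{1}{2}| \leq \frac{3}{2}$, we can therefore choose $\alpha_i \in \mathbb{C}$ with
\[
w_i = \frac{1}{2} + \frac{\alpha_i}{7} + 7\overline{\alpha_i} \qquad \text{and} \qquad |\alpha_i| \leq \frac{7}{48} \cdot \frac{3}{2} < \frac{1}{4}.
\]
Let $w_i(t) = \frac{1}{2} + \alpha_i t + \overline{\alpha_i}t^{-1}$ and let $f(t) = t^d p(w(t))$. Since $p$ has degree at most $d$, $f$ is a polynomial in $t$. When $|t| = 1$, we have $w_i(t) = \frac{1}{2} + 2\operatorname{Re}(\alpha_i t) \in [0,1]$ for all $i$, so $|f(t)| \leq 1$. By the maximum modulus principle, $7^{-d}|p(w)| = |f(\frac{1}{7})| \leq 1$.
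\end{proof}

\subsection{Monomial Substitutions}
\begin{definition}
Let $\{z_e : e \in E\}$ be a finite set of variables.
\begin{enumerate}
\item A monomial is a product $\prod_{e}z_e^{k_e}$ with integer exponents $k_e \geq 0$. Its support is $\{e : k_e > 0\}$. The monomials of a polynomial are those which have nonzero coefficient in it.
\item A monomial substitution is a tuple $Y(z) = (Y_i(z))_{i \in I}$ in which each $Y_i$ is $0$ or a monomial (possibly the monomial $1$).
\item For a real polynomial $P(z)$ and $A \subseteq E$, we write $[P]_A$ for the sum of the coefficients of the monomials of $P$ whose support is exactly $A$.
\item The torus is the set of $z \in \mathbb{C}^E$ such that $|z_e| = 1$ for all $e$.
\end{enumerate}
\end{definition}

We stress that polynomials in $z$ are never reduced modulo $z_e^2 = z_e$. If $p$ is bounded and has degree at most $d$ and $Y$ is a monomial substitution, then Lemma \ref{lem:growth} gives
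\begin{equation}\label{eq:torus}
|p(Y(z))| \leq 7^d \qquad \text{for all } z \text{ in the torus.}
\end{equation}

\begin{lemma}\label{lem:parseval}
Let $P$ be a real polynomial such that $|P| \leq R$ on the torus. Let $\cA$ be a family of subsets of $E$, each of which is the support of at most $K$ monomials of $P$. Then
\[
\sum_{A \in \cA}[P]_A^2 \leq KR^2.
\]
\end{lemma}
\begin{proof}
By Cauchy--Schwarz, $[P]_A^2$ is at most $K$ times the sum of the squared coefficients of the monomials with support $A$. Each monomial has only one support, so $\sum_{A \in \cA}[P]_A^2$ is at most $K$ times the sum of all of the squared coefficients of $P$. Distinct monomials are orthonormal for the uniform measure on the torus, so this last sum is the average of $|P|^2$ over the torus, which is at most $R^2$.
\end{proof}

\subsection{Counting Products of Intervals}
To apply Lemma \ref{lem:parseval}, we need $K$ to be small. For substring queries, this will follow from the fact that many different products of intervals are the same monomial.

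\begin{example}
We have $(u_1u_2u_3u_4)(u_2u_3) = (u_1u_2u_3)(u_2u_3u_4)$. The two sides use the same left endpoints and the same right endpoints, but pair them differently.
\end{example}

\begin{lemma}\label{lem:intervals}
Let $u_1,\ldots,u_L$ be a sequence of variables, with repetitions allowed. There are at most $\binom{L+d}{d}^2$ distinct monomials which are products of at most $d$ factors of the form $u_iu_{i+1}\cdots u_j$ with $1 \leq i \leq j \leq L$.
\end{lemma}
\begin{proof}
Suppose that the factors correspond to the intervals $[i_1,j_1],\ldots,[i_r,j_r]$, where $r \leq d$. The number of these intervals which contain $k$ is $|\{t : i_t \leq k\}| - |\{t : j_t < k\}|$. The product is therefore determined by the multiset of left endpoints and the multiset of right endpoints. There are $\binom{L+d}{d}$ multisets of size at most $d$ with elements in $\{1,\ldots,L\}$.
\end{proof}

\begin{proposition}\label{prop:binomial}
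For all integers $L,d \geq 0$, $\binom{L+d}{d} \leq 2^{8d + L/170}$.
\end{proposition}
\begin{proof}
The binomial theorem gives $\binom{L+d}{d}\left(\frac{1}{256}\right)^d\left(\frac{255}{256}\right)^L \leq 1$, and $\left(\frac{256}{255}\right)^{170} \leq e^{2/3} < 2$.
\end{proof}

\section{Lower Bound Overview}\label{sec:overview}
From here through Section \ref{sec:together}, $y$ is the substring oracle and $p$ is a bounded polynomial of degree at most $d$.

A string $x$ can have $\Theta(n^2)$ distinct substrings, so for $d \leq n$ there can be $2^{\Theta(d\log n)}$ monomials which contribute to $p(y(x))$. Applying Cauchy--Schwarz to all of them would cost a factor of $\log n$ in the degree. Lemma \ref{lem:intervals} suggests a way to avoid this, since substrings of $x$ are intervals of $x$. The difficulty is that a query does not say which interval it refers to, and the same query refers to different intervals for different $x$. We handle this by identifying positions in $x$ with edges of a de Bruijn graph. The steps are as follows.
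\begin{enumerate}
\item In Section \ref{sec:hard}, we take a family $\cA$ of $2^{\Omega(n)}$ cycles in the de Bruijn graph. From each $A \in \cA$ we obtain two strings $x_{A,0}$ and $x_{A,1}$ of opposite parity. The only queries which distinguish these two strings are queries which spell out all of $A$.
\item In Section \ref{sec:substitution}, we replace each query by a product of variables indexed by the edges of the graph. This gives a single polynomial $P$ such that $[P]_A = p(y(x_{A,0})) - p(y(x_{A,1}))$ for all $A \in \cA$. We also show that each $A \in \cA$ is the support of at most $\binom{2n+d}{d}^2$ monomials of $P$.
\item In Section \ref{sec:together}, we apply Lemma \ref{lem:parseval}. When $d$ is a small constant times $n$, it shows that the average of $[P]_A^2$ over $A \in \cA$ is exponentially small.
\end{enumerate}

\begin{remark}
The use of de Bruijn sequences as hard instances for substring queries goes back to the classical lower bound of Skiena and Sundaram \cite{SS95}.
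\end{remark}

\section{Constructing the Hard Strings}\label{sec:hard}
We assume that $n \geq 24$. Let $m = 2^{\ell}$ be the power of $2$ such that
\[
3m \leq n < 6m.
\]
Then $m \geq 8$, so $m(m-1) > n$. Since $m$ and $m-1$ are coprime, they cannot both divide $n$. We fix $q \in \{m-1,m\}$ which does not divide $n$.

\subsection{Cycles in the de Bruijn Graph}
\begin{definition}
The de Bruijn graph is the directed graph with vertex set $\{0,1\}^{\ell}$ and edge set $E = \{0,1\}^{\ell+1}$, where each edge goes from its first $\ell$ bits to its last $\ell$ bits. If $|s| > \ell$, the walk of $s$ is the sequence of the $|s| - \ell$ substrings of $s$ of length $\ell+1$, read from left to right. This is a walk in the de Bruijn graph.
\end{definition}

\begin{theorem}[de Bruijn \cite{dB46}]\label{thm:debruijn}
The de Bruijn graph on $\{0,1\}^{\ell}$ has exactly $2^{2^{\ell-1} - \ell} = 2^{m/2}/m$ directed Hamiltonian cycles.
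\end{theorem}

\begin{definition}
Let $V = \{0,1\}^{\ell}$ if $q = m$, and let $V = \{0,1\}^{\ell} \setminus \{0^{\ell}\}$ if $q = m-1$. We define $\cA$ to be the family of simple directed cycles whose vertex set is $V$. We view each cycle as a set of $q$ edges.
\end{definition}

\begin{proposition}\label{prop:manycycles}
$|\cA| \geq 2^{n/15 - 4}$.
\end{proposition}
\begin{proof}
We first check that $|\cA| \geq 2^{m/2}/m$. For $q = m$, this is Theorem \ref{thm:debruijn}. For $q = m-1$, note that every Hamiltonian cycle visits $10^{\ell-1}$, $0^{\ell}$, and $0^{\ell-1}1$ consecutively. Replacing these two steps by the single edge $10^{\ell-1}1$ is an injective map from Hamiltonian cycles to $\cA$.

Since $t \leq 2^t$ for all real $t$, we have $m \leq 16 \cdot 2^{m/10}$. Hence $|\cA| \geq 2^{2m/5 - 4} \geq 2^{n/15 - 4}$.
\end{proof}

\begin{definition}
Given $A \in \cA$, list its vertices in cyclic order as $(v_i)_{i \in \mathbb{Z}}$, so that $v_i = v_j$ if and only if $i \equiv j \pmod{q}$. Let $a_i$ be the first bit of $v_i$. We call $(a_i)_{i \in \mathbb{Z}}$ the sequence of $A$. Note that $v_i = a_i \cdots a_{i+\ell-1}$ and that the edge of $A$ which leaves $v_i$ is $e_i = a_i \cdots a_{i+\ell}$.
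\end{definition}

\begin{definition}
A query $s$ is short if $|s| \leq \ell$, medium if $\ell < |s| < q + \ell$, and long if $|s| \geq q + \ell$.
\end{definition}

\begin{lemma}\label{lem:occurs}
For every $A \in \cA$, the following statements hold.
\begin{enumerate}
\item A short query occurs in the sequence of $A$ if and only if it is a prefix of a vertex in $V$.
\item A medium or long query occurs in the sequence of $A$ if and only if every edge of its walk is in $A$.
\item If a long query occurs in the sequence of $A$, then the set of edges of its walk is exactly $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
A short query occurs at position $i$ if and only if it is a prefix of $v_i$. This gives the first statement.

A query $s$ with $|s| > \ell$ occurs at position $i$ if and only if its walk is $e_i,e_{i+1},\ldots,e_{i+|s|-\ell-1}$. Each vertex of $A$ has exactly one outgoing edge in $A$, so every walk which uses only edges of $A$ has this form. This gives the second statement. If $s$ is long, then this walk has at least $q$ steps and so uses every edge of $A$, which gives the third statement.
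\end{proof}

\subsection{Two Strings for Each Cycle}
\begin{lemma}\label{lem:pair}
For every $A \in \cA$, the sequence of $A$ has substrings $x_{A,0}$ and $x_{A,1}$ of length $n$ such that
\begin{enumerate}
\item $\parity(x_{A,0}) = 0$ and $\parity(x_{A,1}) = 1$.
\item Every short or medium query which occurs in the sequence of $A$ occurs in both $x_{A,0}$ and $x_{A,1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $q$ does not divide $n$, we have $v_0 \neq v_n$. Hence $a_i \neq a_{i+n}$ for some $i$, so the strings $a_i \cdots a_{i+n-1}$ and $a_{i+1} \cdots a_{i+n}$ have opposite parity. Call the even one $x_{A,0}$ and the odd one $x_{A,1}$.

Now let $s$ be a short or medium query which occurs in the sequence of $A$, and consider any block of $n$ consecutive positions. The sequence has period $q$, so $s$ has an occurrence which starts in one of the first $q$ positions of the block. This occurrence ends inside the block because $q - 1 + |s| < 2q + \ell \leq 3m \leq n$.
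\end{proof}

We fix one such pair $x_{A,0},x_{A,1}$ for each $A \in \cA$.

\section{Reducing to a Polynomial in the Edge Variables}\label{sec:substitution}
We now introduce a variable $z_e$ for each edge $e \in E$ and express the answers to all queries in terms of these variables. For $A \subseteq E$, let $\one_A \in \{0,1\}^E$ be the indicator vector of $A$. For $|s| > \ell$, let $z^s$ be the product of the variables $z_e$ over the edges $e$ in the walk of $s$, counted with multiplicity.

\subsection{The Substitutions}
\begin{definition}\label{def:substitution}
For $c \in \{0,1\}$, we define the monomial substitution $Y^c$ as follows.
\begin{enumerate}
\item If $s$ is short, then $Y^c_s = 1$ if $s$ is a prefix of a vertex in $V$, and $Y^c_s = 0$ otherwise.
\item If $s$ is medium, then $Y^c_s = z^s$.
\item If $s$ is long, then $Y^c_s = z^s$ if $s$ is a substring of $x_{B,c}$ for some $B \in \cA$, and $Y^c_s = 0$ otherwise.
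\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:correct}
For all $A \in \cA$ and $c \in \{0,1\}$, $Y^c(\one_A) = y(x_{A,c})$.
\end{lemma}
\begin{proof}
Both vectors have entries in $\{0,1\}$. First let $s$ be short or medium. By Lemma \ref{lem:pair}, $s$ is a substring of $x_{A,c}$ if and only if it occurs in the sequence of $A$. By the first two parts of Lemma \ref{lem:occurs}, this happens if and only if $Y^c_s(\one_A) = 1$.

Now let $s$ be long. If $s$ is a substring of $x_{A,c}$, then $Y^c_s = z^s$ and the support of $z^s$ is $A$, so $Y^c_s(\one_A) = 1$. Conversely, suppose that $Y^c_s(\one_A) = 1$. Then $s$ is a substring of $x_{B,c}$ for some $B \in \cA$, and the support of $z^s$ is contained in $A$. By the third part of Lemma \ref{lem:occurs}, this support is $B$. Since $|A| = |B| = q$, we have $B = A$, so $s$ is a substring of $x_{A,c}$.
\end{proof}

\subsection{The Difference Polynomial}
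\begin{lemma}\label{lem:difference}
Let $p$ be a bounded polynomial of degree at most $d$ and let $P(z) = p(Y^0(z)) - p(Y^1(z))$. Then
\begin{enumerate}
\item $|P| \leq 2 \cdot 7^d$ on the torus.
\item For all $A \in \cA$, $[P]_A = p(y(x_{A,0})) - p(y(x_{A,1}))$.
\item Each $A \in \cA$ is the support of at most $\binom{2n+d}{d}^2$ monomials of $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first statement follows from \eqref{eq:torus}.

The substitutions $Y^0$ and $Y^1$ agree on short and medium queries, so the terms of $p$ which contain no long query cancel in $P$. Thus every monomial of $P$ can be written as
\begin{equation}\label{eq:form}
z^{s_1} \cdots z^{s_r},
\end{equation}
where $1 \leq r \leq d$, each $s_t$ is medium or long, and some $s_t$ is a long query which occurs in the sequence of a cycle $B \in \cA$. By Lemma \ref{lem:occurs}, the support of this monomial contains $B$, so it has size at least $q$.

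Fix $A \in \cA$. The value $P(\one_A)$ is the sum of the coefficients of the monomials of $P$ whose support is contained in $A$. Since $|A| = q$, each of these monomials has support exactly $A$. Hence $P(\one_A) = [P]_A$, and the second statement follows from Lemma \ref{lem:correct}.

Finally, suppose that the monomial \eqref{eq:form} has support $A$. Then the walk of each $s_t$ uses only edges of $A$, so $s_t$ occurs in the sequence of $A$. By periodicity, it occurs at some position $i \in \{1,\ldots,q\}$. This means that
\[
z^{s_t} = z_{e_i}z_{e_{i+1}} \cdots z_{e_j}, \qquad \text{where } i \leq j = i + |s_t| - \ell - 1 \leq q + n \leq 2n.
\]
The third statement now follows from Lemma \ref{lem:intervals}, applied to the sequence $z_{e_1},\ldots,z_{e_{2n}}$.
\end{proof}

\section{Putting Everything Together}\label{sec:together}
We first combine Lemmas \ref{lem:parseval} and \ref{lem:difference} to show that $p$ barely distinguishes a typical pair of hard strings, and then we deduce our main theorems.

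\subsection{Bounding the Average Difference}
\begin{theorem}\label{thm:average}
If $n \geq 24$ and $p$ is a bounded polynomial of degree at most $d$, then
\[
\left(\frac{1}{|\cA|}\sum_{A \in \cA}\big(p(y(x_{A,0})) - p(y(x_{A,1}))\big)^2\right)^{1/2} \leq 2^{11d + 3 - n/50}.
\]
\end{theorem}
\begin{proof}
By Lemma \ref{lem:difference}, we can apply Lemma \ref{lem:parseval} to $P$ with $R = 2 \cdot 7^d$ and $K = \binom{2n+d}{d}^2$. Together with Propositions \ref{prop:binomial} and \ref{prop:manycycles}, this shows that the left side is at most
\[
2 \cdot 7^d\binom{2n+d}{d}|\cA|^{-1/2} \leq 2^{1 + 3d} \cdot 2^{8d + n/85} \cdot 2^{2 - n/30}.
\]
The result follows because $\frac{1}{30} - \frac{1}{85} = \frac{11}{510} > \frac{1}{50}$.
\end{proof}

\subsection{Proofs of the Degree and Query Lower Bounds}
\begin{proof}[Proof of Theorem \ref{thm:degree}]
A constant polynomial cannot have positive advantage, so $d \geq 1$. If $n < 24$, then $\gamma \leq 1 \leq 2^{13d - n/50}$. If $n \geq 24$, then the first part of Lemma \ref{lem:pair} gives $p(y(x_{A,0})) - p(y(x_{A,1})) \geq 2\gamma$ for every $A \in \cA$. By Theorem \ref{thm:average},
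\[
\gamma \leq 2^{11d + 2 - n/50} \leq 2^{13d - n/50}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quantum}]
We may assume that $\delta > 0$. Run the algorithm to obtain a candidate $x' \in \{0,1\}^n$ and then make the query $s = x'$. The answer is $1$ if and only if $x' = x$. Output $\parity(x')$ if the answer is $1$, and output a uniformly random bit otherwise. This uses $T+1$ queries and outputs $\parity(x)$ with probability at least $\frac{1+\delta}{2}$. By Corollary \ref{cor:algtopoly} and Theorem \ref{thm:degree}, $\delta \leq 2^{26(T+1) - n/50}$.

For $\delta = \frac{2}{3}$, this gives $T \geq \frac{n}{1300} - 2$. The matching $O(n)$ upper bound is given by \cite{SS95,CILNTTY12}.
\end{proof}

\section{$\Omega(\log N)$ Degree Lower Bound for Ordered Search}\label{sec:ordered}
In this section, $y$ is the ordered search oracle. The points $y(0),\ldots,y(2^n-1)$ form a chain in the Boolean cube, and we show that a bounded polynomial of low degree cannot oscillate much along this chain.

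\begin{theorem}\label{thm:chain}
If $p$ is a bounded polynomial of degree at most $d$, then
\[
\left(\sum_{x=0}^{2^n-2}\big(p(y(x)) - p(y(x+1))\big)^2\right)^{1/2} \leq 10^d\binom{n+d}{d}.
\]
\end{theorem}

Write $p = \sum_{B}c_B\prod_{i \in B}y_i$, where $B$ ranges over the subsets of $\{0,1\}^n$ of size at most $d$. We group the terms of $p$ according to where the elements of $B$ branch off from the smallest one.

\begin{definition}
Let $B$ be nonempty and let $x = \min B$. The shape of $B$ is the set of $k \in \{1,\ldots,n\}$ such that some $i \in B \setminus \{x\}$ first differs from $x$ at bit $k$. For $S \subseteq \{1,\ldots,n\}$, we define $D_{x,S}$ to be the sum of $c_B$ over all $B$ with minimum $x$ and shape $S$.
\end{definition}

\begin{lemma}\label{lem:shape}
For every $S \subseteq \{1,\ldots,n\}$, $\sum_{x \in \{0,1\}^n}D_{x,S}^2 \leq 100^d$.
\end{lemma}
\begin{proof}
Let $X$ be the set of $x \in \{0,1\}^n$ such that $x_k = 0$ for all $k \in S$. If $i > x$ first differs from $x$ at bit $k$, then $x_k = 0$ and $i_k = 1$. Hence $D_{x,S} = 0$ unless $x \in X$.

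For $i \in X$, let $\tau(i) = i$. For $i \notin X$, let $\tau(i)$ be the prefix $i_1 \cdots i_k$, where $k$ is the smallest element of $S$ with $i_k = 1$. Take a variable $z_e$ for each binary string $e$ of length at most $n$, and let $P(z)$ be obtained from $p$ by the monomial substitution $Y_i = z_{\tau(i)}$. For $x \in X$, define
\[
A_x = \{x\} \cup \{x_1 \cdots x_{k-1}1 : k \in S\}.
\]
These sets are distinct, since $x$ is the only element of $A_x$ which is in $X$. For all $x \in X$ and $i \in \{0,1\}^n$, we have the following facts.
\begin{enumerate}
\item $\tau(i) = x$ if and only if $i = x$.
\item For $k \in S$, $\tau(i) = x_1 \cdots x_{k-1}1$ if and only if $i$ first differs from $x$ at bit $k$. In this case $i > x$.
\end{enumerate}
It follows that $B$ has minimum $x$ and shape $S$ if and only if $\{\tau(i) : i \in B\} = A_x$. In other words, $D_{x,S} = [P]_{A_x}$.

The polynomial $P$ has degree at most $d$, and there are $\binom{d}{|A_x|} \leq 2^d$ monomials of degree at most $d$ with support $A_x$. By \eqref{eq:torus} and Lemma \ref{lem:parseval}, $\sum_{x \in X}D_{x,S}^2 \leq 2^d \cdot 49^d \leq 100^d$.
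\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chain}]
For $0 \leq x \leq 2^n - 2$,
\[
p(y(x)) - p(y(x+1)) = \sum_{B \neq \emptyset \,:\, \min B = x}c_B = \sum_{S}D_{x,S}.
\]
Every shape has size at most $d$, so there are at most $\binom{n+d}{d}$ shapes. The result follows from Lemma \ref{lem:shape} and the triangle inequality for the Euclidean norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:others} for ordered search]
If the last bit of $x$ is $0$, then $x$ and $x+1$ differ in exactly one bit, so $|p(y(x)) - p(y(x+1))| \geq 2\gamma$. There are $2^{n-1}$ such $x$. By Theorem \ref{thm:chain} and Proposition \ref{prop:binomial},
\[
\gamma \leq 2^{-n/2} \cdot 10^d\binom{n+d}{d} \leq 2^{12d - n/2 + n/170} \leq 2^{12d - n/3}. \qedhere
\]
\end{proof}

\section{Conclusion}
We have shown that quantum algorithms save only a constant factor when reconstructing a binary string from substring queries. Moreover, the hidden string problem, its anchored version, and ordered search all have approximate degree linear in the length of the hidden string. We end with some questions which our results do not answer:
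\begin{enumerate}
\item What is the leading constant for the hidden string problem? In particular, is the algorithm of Cleve et al.\ with $\frac{3}{4}n + o(n)$ queries optimal?
\item How do the quantum query complexity and the approximate degree grow with the alphabet size $\sigma$? Grover search suggests the answer $\Theta(n\sqrt{\sigma})$ for $\sigma \leq n$, but the factor $7^d$ in Lemma \ref{lem:growth} is too large for our argument to prove this.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Amb99} A. Ambainis. A better lower bound for quantum algorithms searching an ordered list. FOCS 1999.

\bibitem{AM14} A. Ambainis and A. Montanaro. Quantum algorithms for search with wildcards and combinatorial group testing. Quantum Information and Computation 14, 2014.

\bibitem{BBCMW01} R. Beals, H. Buhrman, R. Cleve, M. Mosca, and R. de Wolf. Quantum lower bounds by polynomials. Journal of the ACM 48(4), 2001.

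\bibitem{Bel15} A. Belovs. Quantum algorithms for learning symmetric juntas via the adversary bound. Computational Complexity 24(2), 2015.

\bibitem{BV97} E. Bernstein and U. Vazirani. Quantum complexity theory. SIAM Journal on Computing 26(5), 1997.

\bibitem{dB46} N. G. de Bruijn. A combinatorial problem. Proceedings of the Koninklijke Nederlandse Akademie van Wetenschappen 49, 1946.

\bibitem{BW99} H. Buhrman and R. de Wolf. A lower bound for quantum search of an ordered list. Information Processing Letters 70, 1999.

\bibitem{BT22} M. Bun and J. Thaler. Approximate degree in classical and quantum computing. Foundations and Trends in Theoretical Computer Science 15, 2022.

\bibitem{BV23} M. Bun and N. Voronova. Approximate degree lower bounds for oracle identification problems. TQC 2023. arXiv:2303.03921.

\bibitem{CC26} J. Carolan and A. M. Childs. Optimal quantum algorithms for ordered search. arXiv:2609.34293, 2026.

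\bibitem{CILNTTY12} R. Cleve, K. Iwama, F. Le Gall, H. Nishimura, S. Tani, J. Teruyama, and S. Yamashita. Reconstructing strings from substrings with quantum queries. SWAT 2012. arXiv:1204.4691.

\bibitem{CMPRS26} A. Cornelissen, N. S. Mande, S. Patro, N. Raja, and S. Sanyal. Quantum search with generalized wildcards. TQC 2026. arXiv:2511.04669.

\bibitem{DMP19} A. Defant, M. Masty{\l}o, and A. P\'erez. On the Fourier spectrum of functions on Boolean cubes. Mathematische Annalen 374, 2019.

\bibitem{HNS02} P. H{\o}yer, J. Neerbek, and Y. Shi. Quantum complexities of ordered searching, sorting, and element distinctness. Algorithmica 34, 2002.

\bibitem{Kli95} M. Klimek. Metrics associated with extremal plurisubharmonic functions. Proceedings of the American Mathematical Society 123, 1995.

\bibitem{She11} A. A. Sherstov. The pattern matrix method. SIAM Journal on Computing 40(6), 2011.

\bibitem{SS95} S. S. Skiena and G. Sundaram. Reconstructing strings from substrings. Journal of Computational Biology 2(2):333--353, 1995.

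\end{thebibliography}

\appendix
\section{Analyzing Anchored Substring Queries}\label{sec:anchored}
Here we finish the proof of Theorem \ref{thm:others}. An anchored query already specifies its interval, so we do not need the de Bruijn graph and can take $x$ to be uniformly random.

\begin{proof}[Proof of Theorem \ref{thm:others} for the anchored substring oracle]
Take a variable $z_{k,b}$ for each $(k,b) \in \{1,\ldots,n\} \times \{0,1\}$, and let $P(z)$ be obtained from $p$ by the monomial substitution
\[
Y_{i,j,s} = \prod_{k=i}^{j}z_{k,\,s_{k-i+1}}.
\]
For $x \in \{0,1\}^n$, let $A_x = \{(k,x_k) : 1 \leq k \leq n\}$. Then $p(y(x)) = P(\one_{A_x})$, so
\[
\gamma \leq 2^{-n}\sum_{x \in \{0,1\}^n}(-1)^{\parity(x)}P(\one_{A_x}).
\]
Consider the contribution of one monomial of $P$ to this sum.
\begin{enumerate}
\item If its support contains both $(k,0)$ and $(k,1)$ for some $k$, then it vanishes at every $\one_{A_x}$.
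\item If its support contains neither $(k,0)$ nor $(k,1)$ for some $k$, then its value at $\one_{A_x}$ does not depend on $x_k$, so its contribution is $0$.
\item Otherwise, its support is $A_x$ for exactly one $x$. It equals $1$ at $\one_{A_x}$ and equals $0$ at $\one_{A_{x'}}$ for all $x' \neq x$.
\end{enumerate}
Using this and Cauchy--Schwarz,
\[
\gamma \leq 2^{-n}\sum_{x}(-1)^{\parity(x)}[P]_{A_x} \leq 2^{-n/2}\left(\sum_{x}[P]_{A_x}^2\right)^{1/2}.
\]
A monomial of $P$ with support $A_x$ is a product of at most $d$ factors of the form $z_{i,x_i} \cdots z_{j,x_j}$. By Lemma \ref{lem:intervals}, there are at most $\binom{n+d}{d}^2$ such monomials. By \eqref{eq:torus}, Lemma \ref{lem:parseval}, and Proposition \ref{prop:binomial},
\[
\gamma \leq 2^{-n/2} \cdot 7^d\binom{n+d}{d} \leq 2^{11d - n/2 + n/170} \leq 2^{12d - n/3}. \qedhere
\]
\end{proof}

\end{document}
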